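\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chk}{\mathit{Check}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A simpler proof of the time lower bounds\\ for nonadaptive turnstile streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A turnstile streaming algorithm is \emph{non-adaptive} if its initial coins and the index of an update determine which memory words the update touches. Larsen, Nelson and Nguyen proved a sketch compression theorem for such algorithms. From it they derived update time lower bounds for heavy hitters, point query, norm estimation and entropy estimation.

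We give short, independent proofs of both results. The compression theorem follows, with slightly better parameters, from one random partition of the indices. All the lower bounds, randomized and deterministic, follow from one counting inequality, with no communication game. We use no minimax principle, Fano's inequality or error amplification.
\end{abstract}

\section{Introduction}\label{sec:intro}

A turnstile streaming algorithm maintains a vector $v\in\Z^n$, initially zero, under updates $(i,\Delta)$ that add $\Delta$ to $v_i$, and it answers queries about $v$. We work in the cell probe model. The memory has $S$ words of $w=\Theta(\log n)$ bits, and an update probes (reads or writes) at most $t$ of them, where $1\le t\le S$. The algorithm tosses its coins in advance and may consult them for free. On any fixed stream, each query is answered incorrectly with probability at most $\delta$. The algorithm is \emph{non-adaptive} if the words probed by $(i,\Delta)$ depend only on $i$ and the coins. Queries are unrestricted. Every linear sketch is non-adaptive.

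Larsen, Nelson and Nguyen~\cite{LNN15} proved the first non-trivial lower bounds on the update time $t$ of such algorithms. Alman and Yu~\cite{AY20} later showed that adaptive updates can beat these bounds. The proof in~\cite{LNN15}, which is the only one we know of, has two stages. The first is a compression theorem, proved using Yao's principle and a probabilistically constructed family of permutations. The second combines that theorem with Fano's inequality when $\delta$ is very small, and reduces larger $\delta$ to this case by majority voting. Yet non-adaptivity enters only through one use of the pigeonhole principle.

\begin{question}
Can these results be read off directly from the pigeonhole step?
\end{question}

\paragraph{Our Results.}
We show that they can. Throughout, $n$ is large, logarithms are base $2$ unless marked otherwise, and
\[
L=\log(eS/t)>1 .
\]
Theorem~\ref{thm:compress} is the compression theorem of~\cite{LNN15}, with a shorter message and a smaller error. Our lower bounds concern the following queries, where $\eps,p,q$ are fixed.

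\begin{itemize}
\item \textbf{$\ell_1$ heavy hitter:} find an $i$ with $|v_i|\ge\|v\|_\infty-\|v\|_1/2$.
\item \textbf{Point query:} given $i$, estimate $v_i$ to within $\eps\|v\|_1$, where $\eps<1/2$.
\item \textbf{$\ell_p/\ell_q$ estimation ($1\le q\le p\le\infty$):} estimate $\|v\|_p$ to within $\eps\|v\|_q$, where $\eps<2^{1/p-1/q}$.
\item \textbf{Entropy estimation:} for nonzero $v\ge0$, estimate the entropy of $v/\|v\|_1$ to within a factor of $2$.
\end{itemize}

For non-adaptive algorithms and $n^{-O(1)}\le\delta\le1/2$, we prove the following.

\begin{itemize}
\item Randomized point query, $\ell_p/\ell_q$ estimation and entropy estimation require
\[
t=\Omega\left(\frac{\log(1/\delta)}{\sqrt{L\log n}}\right).
\]
\item Randomized $\ell_1$ heavy hitters requires $t=\Omega\big(\sqrt{\log(1/\delta)/L}\,\big)$.
\item Deterministic algorithms for any of the four problems require $t=\Omega((\log n)/L)$.
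\end{itemize}

These are the bounds of~\cite{LNN15}, where the second appears as a minimum with a further term that we do not need. Our hard streams have $O(\log n)$ updates, of total magnitude $O(n)$. Splitting them into unit updates gives the same bounds for $\Delta=\pm1$.

\begin{remark}
Our statements correct those of arXiv:1407.2151 in two places. First, that paper takes $\eps=1/2$. We cover this value except for point query and for $(p,q)=(\infty,1)$, and in those two cases one counter solves the problem. Indeed, $\sigma=\sum_k v_k$ satisfies $|v_i-\sigma/2|\le\|v\|_1/2$ for all $i$, and hence $|\sigma|/2$ is within $\|v\|_1/2$ of $\|v\|_\infty$. Second, its compression theorem says ``private coin'', although its proof gives a public coin protocol. We state the theorem with public coins, and Remark~\ref{rem:coins} shows that they are necessary.
\end{remark}

\paragraph{Technique.}
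We take several ideas from~\cite{LNN15}. One is the pigeonhole step, a form of cell sampling: there is a large set $H$ of indices whose updates all probe the same $t$ words. Another is to compress a sketch by relabelling indices into $H$. We also use their streams with geometrically growing weights and, with small changes, their tests for the heaviest index. Such weights appear earlier in space lower bounds~\cite{DIPW10,JST11}. Ramamoorthy and Rao~\cite{RR18} use a related encoding from a few cells against deterministic non-adaptive data structures; see also~\cite{Rao25}.

We make two changes. For compression, Alice does not search a family of permutations for a good one. She names the blocks of a random partition that contain her indices. Covering small sets by unions of blocks is standard (see the simple constructions in~\cite{GKP95}). Making the blocks random gives the relabelling an exactly known distribution, and the error bound follows at once.

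For the lower bounds, we do not relabel at all. Random indices fall into $H$ with some small probability, and we compare this with the probability that the algorithm errs. We also ask only for a \emph{list} containing the heaviest index. This avoids the union bound over $n$ candidates that made amplification necessary.

\section{Sketch Compression}\label{sec:compress}

We begin with the pigeonhole step. Let $B=\binom St$ and $m=\lceil n/B\rceil$. Since $t!\ge e(t/e)^t$,
\begin{equation}\label{eq:B}
2B\le(eS/t)^t=2^{tL}.
\end{equation}
Fix the coins of a non-adaptive algorithm. The words probed for any one index lie in one of the $B$ sets of $t$ words. Hence there are \emph{a set $C$ of $t$ words and a set $H$ of $m$ indices such that updates to $H$ probe only $C$}. We choose $C$ and $H$ as functions of the coins. After a stream of updates to $H$, the coins and the $tw$ bits in $C$ determine the whole memory.

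A streaming problem is given by a set of inputs, each consisting of $a$ updates followed by further updates and queries. In the associated one-way game, Alice holds the first $a$ updates and Bob holds the rest. Alice sends one message, and Bob answers the queries. The error is the largest probability of a wrong answer, over all inputs and all queries in them.

A permutation $\pi$ of $[n]$ acts on vectors, updates, queries and answers by relabelling their indices. The problem is \emph{permutation invariant} if $y$ is a correct answer to a query $Q$ on $v$ exactly when $\pi(y)$ is a correct answer to $\pi(Q)$ on $\pi(v)$. As in~\cite{LNN15}, the algorithm's guarantees are understood to hold on relabelled inputs too.

\begin{theorem}\label{thm:compress}
Suppose a permutation invariant problem with $a\le\sqrt n$ has a non-adaptive algorithm with space $S$, error $\delta$ and update time $t\le(\log n)/(2L)$. Then its one-way game has a public coin protocol with error at most $(eS/t)^{ta}\delta$ in which the message has at most $a\log e+taL+tw+1$ bits.
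\end{theorem}

In~\cite{LNN15} the error is larger by a factor of $2e^a$, and the message is longer by $tw+\log a+\log\log(en/a)$ bits. The idea of our proof is that Alice can cheaply describe a uniformly random $m$-set containing her indices. The players then map this set onto $H$.

\begin{proof}
The algorithm's coins are public, so both players know $C$ and $H$. By~\eqref{eq:B} and the hypotheses, $2aB\le n$. Thus $m\ge2a$, and $[n]$ can be split into $2aB$ numbered blocks of size at most $\lceil n/(2aB)\rceil\le m/a$. Let $I$ be the set of indices that Alice updates. All random choices below use fresh public coins.
\begin{enumerate}
\item Assign the indices uniformly at random to blocks of these sizes. Alice selects the blocks that meet $I$, and adds the lowest-numbered other blocks until she has $a$ of them.
\item Extend the union of the selected blocks uniformly at random to a set $J$ of size $m$. Let $\pi$ be a uniformly random permutation with $\pi(J)=H$.
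\item Alice runs the algorithm on her updates, relabelled by $\pi$. She sends the set of selected block numbers and the contents of $C$.
\end{enumerate}
Bob recovers $\pi$ and, since $\pi(I)\subseteq H$, the whole memory. He continues the run on his relabelled input and applies $\pi^{-1}$ to the answers. The message length is
\[
\left\lceil\log\binom{2aB}{a}\right\rceil+tw\ \le\ a\log(2eB)+1+tw\ \le\ a\log e+taL+tw+1 .
\]

To bound the error, fix the algorithm's coins. The distribution of $J$ is invariant under permutations of $[n]\setminus I$, so $J=\pi^{-1}(H)$ is uniform among the $m$-sets containing $I$. Hence $\pi$ is a uniform permutation conditioned on $\pi(I)\subseteq H$. For a uniform permutation, this event has probability
\[
\prod_{k=0}^{|I|-1}\frac{m-k}{n-k}\ \ge\ \Big(\frac{m}{2n}\Big)^{a}\ \ge\ (2B)^{-a}.
\]
So a given query fails with at most $(2B)^a$ times the probability that it fails under a uniform relabelling. Averaged over the algorithm's coins, the latter probability is at most $\delta$. Now apply~\eqref{eq:B}.
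\end{proof}

\begin{remark}\label{rem:coins}
The proof in~\cite{LNN15} builds a deterministic protocol for each input distribution. Fixing our coins recovers this conclusion. It does not extend to private coins once a query may have several correct answers, as those in Section~\ref{sec:intro} do.

To see this, take a constant $a$ with $\binom na\ge2^{3w}$. Alice inserts an $a$-set $X$. Bob's query lists five distinct $a$-sets and asks for one that differs from $X$. An algorithm with $S=t=1$ stores a uniformly random $\mathbb F_2$-linear $w$-bit hash of $X$, and returns a listed set with a different hash. It fails only if all five sets hash alike. Their affine span has dimension at least $3$, so $\delta\le2^{-3w}$.

The parameters of~\cite{LNN15} then allow $N=O(2^{2w}\log n)$ possible messages and error $O(2^{-3w})$. With private coins, some five sets share a most likely message, which each of them sends with probability at least $1/N$. Given that message and these five sets, Bob gives some answer with probability at least $1/5$. When $X$ is that answer, he errs with probability at least $1/(5N)=\omega(2^{-3w})$.
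\end{remark}

\section{Sketch Counting}\label{sec:count}

From Section~\ref{sec:compress} we now need only the sets $C$ and $H$ and inequality~\eqref{eq:B}.

Fix an integer constant $K\ge3$. For integers $1\le j\le a\le\log_K n$ and a sequence $x\in[n]^a$, in which repetitions are allowed, let $s(x,j)$ be the stream
\[
(x_1,K),\ (x_2,K^2),\ \dots,\ (x_a,K^a),\quad (x_a,-K^a),\ \dots,\ (x_{j+1},-K^{j+1}).
\]
It leaves the vector $\sum_{k\le j}K^ke_{x_k}$, whose heaviest index is $x_j$.

An \emph{$(\ell,\beta)$-decoder} for an algorithm maps the coins, the numbers $a,j$ and the memory to a list of at most $\ell$ indices. We require that for all $a$, $j$ and $x$, the list computed after $s(x,j)$ contains $x_j$ with probability at least $1-\beta$ over the coins.

\begin{theorem}\label{thm:count}
If a non-adaptive algorithm has an $(\ell,\beta)$-decoder, then for every integer $1\le a\le\log_K n$,
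\[
B^{-a}\ \le\ 2^{tw}(\ell/n)^a+a\beta .
\]
\end{theorem}

\begin{proof}
Fix the coins. Call $x\in[n]^a$ \emph{good} if, for every $j$, the list computed after $s(x,j)$ contains $x_j$. A good $x\in H^a$ is determined by the contents of $C$ after $s(x,a)$, together with the position of each $x_j$ in its list. Indeed, we can restore the memory and then, for $j=a,\dots,1$, compute the list, read off $x_j$ and perform the update $(x_j,-K^j)$. So $H^a$ contains at most $2^{tw}\ell^a$ good sequences.

Now draw the coins and a uniform $x\in[n]^a$ independently. Then
\[
B^{-a}\ \le\ \Pr(x\in H^a)\ \le\ \Pr(x\in H^a\text{ and $x$ is good})+\Pr(x\text{ is not good})\ \le\ \frac{2^{tw}\ell^a}{n^a}+a\beta . \qedhere
\]
\end{proof}

\section{Implications}\label{sec:implications}

It remains to choose $a$ and to exhibit decoders.

\begin{theorem}\label{thm:rand}
If a non-adaptive algorithm has an $(\ell,\beta)$-decoder with $1\le\ell\le n$ and $1/n\le\beta<1$, then
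\[
t^2L\log n=\Omega\big(\log(n/\ell)\cdot\log(1/\beta)\big).
\]
\end{theorem}

\begin{proof}
Let $a=\lfloor\log_K(1/\beta)/(tL)\rfloor\le\log_K n$. If $a=0$, then $\log(1/\beta)=O(tL)$, and the claim holds because $\log(n/\ell)\le\log n$. Otherwise $a=\Omega(\log(1/\beta)/(tL))$. By~\eqref{eq:B} we have $(2B)^a\le K^{atL}\le1/\beta$, so $a\beta\le B^{-a}/2$. Theorem~\ref{thm:count} now gives
\[
(n/\ell)^a\ \le\ 2^{tw}\cdot2B^a\ \le\ 2^{tw}/\beta\ \le\ 2^{tw}n .
\]
Thus $a\log(n/\ell)=O(t\log n)$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:det}
If a non-adaptive algorithm has a $(1,0)$-decoder, then $t=\Omega((\log n)/L)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:count} with $a=\lfloor\log_K n\rfloor$ gives $\log n\le\log B+tw/a=O(tL)$.
\end{proof}

\subsection{Applications to specific problems}

For the randomized bounds we may assume $1/n\le\delta\le1/81$. Raising $\delta$ to $1/n$ changes $\log(1/\delta)$ by at most a constant factor, and for $\delta>1/81$ the bounds follow from $t\ge1$.

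Write $i=x_j$ and $\eta=1/(K-1)$. After $s(x,j)$ we have
\[
v=K^j(e_i+r),\qquad r\ge0,\qquad\|r\|_1\le\eta .
\]
Below we measure coordinates and norms in units of $K^j$. We take $K$ large in terms of $\eps,p,q$, so that $\eta$ is small.

\begin{corollary}
A non-adaptive algorithm for point query, $\ell_p/\ell_q$ estimation or entropy estimation with error $n^{-O(1)}\le\delta\le1/2$ has $t=\Omega\big(\log(1/\delta)/\sqrt{L\log n}\,\big)$. A deterministic one has $t=\Omega((\log n)/L)$.
\end{corollary}

\begin{proof}
For each problem we give a test $\Chk(z,j)$, consisting of at most one update and then one query. Whenever the query is answered correctly, the test accepts if and only if $z=i$.

Given such a test, the decoder runs it for every $z\in[n]$, each time on a fresh copy of the memory, and lists the accepted indices. For a deterministic algorithm this is a $(1,0)$-decoder, and Theorem~\ref{thm:det} applies.

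For a randomized algorithm, each test is the end of a fixed stream, so it errs with probability at most $\delta$. The expected length of the list is therefore at most $1+n\delta\le2n\delta$. By Markov's inequality, the length exceeds $n\sqrt\delta$ with probability at most $2\sqrt\delta$, and in that case we output the empty list. We miss $i$ with probability at most $\delta+2\sqrt\delta\le\delta^{1/4}$. This is an $(n\sqrt\delta,\delta^{1/4})$-decoder, so Theorem~\ref{thm:rand} gives $t^2L\log n=\Omega(\log^2(1/\delta))$.

We now give the tests. Each compares the answer to its query with a threshold.

\paragraph{Point query.}
Query $v_z$. A correct answer is at least $1-\eps(1+\eta)$ if $z=i$, and at most $\eta+\eps(1+\eta)$ otherwise. Since $\eps<1/2$, these ranges are disjoint for small $\eta$.

\paragraph{$\ell_p/\ell_q$ estimation.}
Perform $(z,-K^j)$, which leaves $e_i-e_z+r$, and query the norm. A correct answer is at most $(1+\eps)\eta$ if $z=i$, and at least $2^{1/p}-\eps2^{1/q}-(1+\eps)\eta$ otherwise. Since $\eps<2^{1/p-1/q}$, these ranges are disjoint for small $\eta$.

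\paragraph{Entropy estimation.}
Perform $(z,K^j)$, which leaves $e_i+e_z+r$, and query the entropy. If $z\ne i$, every probability is at most $(1+\eta)/2$, so the entropy is at least $1-\log(1+\eta)$. If $z=i$, the distribution arises by merging atoms of masses $p_0\ge1/(1+\eta)$ and $p_k\le K^{-k}$ for $1\le k<j$. Merging does not increase entropy, and $y\log(1/y)$ increases on $(0,1/e]$. So the entropy is at most
\[
\log(1+\eta)+\sum_{k\ge1}kK^{-k}\log K=O\Big(\frac{\log K}{K}\Big).
\]
For large $K$, a factor $2$ approximation separates the two cases.
\end{proof}

\begin{corollary}
A non-adaptive algorithm for $\ell_1$ heavy hitters with error $n^{-O(1)}\le\delta\le1/2$ has $t=\Omega\big(\sqrt{\log(1/\delta)/L}\,\big)$. A deterministic one has $t=\Omega((\log n)/L)$.
\end{corollary}

\begin{proof}
For $\eta<1/3$ we have $\|v\|_\infty-\|v\|_1/2\ge(1-\eta)/2>\eta$, so $i$ is the only correct answer. The query itself is thus a $(1,\delta)$-decoder. Apply Theorem~\ref{thm:rand}, or Theorem~\ref{thm:det} in the deterministic case.
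\end{proof}

\end{document}
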